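\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\br}{br}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
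\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bS}{\mathbf S}
\newcommand{\la}{\lambda}
\newcommand{\up}[1]{\lceil #1\rceil_+}

\title{Reduced bases, Igusa zeta functions, and Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang proved that the Igusa zeta function of pairs of ternary quadratic forms
determines both the number of quartic $\F_q[x]$-algebras with cubic resolvent
and the $\bS_4$-invariant cohomology of the Nichols algebra $\fB_4$. We give a
short proof by sorting algebras according to their successive minima, which
writes all three quantities as sums of the same palindromic polynomials. The
argument is uniform in degrees 3, 4, and 5. In degree 5 it also proves Chang's
conjecture on the Igusa zeta function.
\end{abstract}

\maketitle

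\section{Introduction}

Algebras of degree $d\in\{3,4,5\}$, equipped with resolvents when $d>3$, are
the orbits of a reductive group $G_d$ on a prehomogeneous vector space $V_d$
with discriminant $\Delta_d$. Over a local ring, counting these orbits amounts
to integrating a power of $|\Delta_d|$. Chang \cite{Ch} discovered that for
$d\le4$ the same integral gives the exact count over $\F_q[x]$, and also the
invariant cohomology of the Nichols algebra $\fB_d$ attached to the
transpositions in $\bS_d$. His proof constructs stacks of covers of orbinodal
curves over $\Z[1/d!]$ and applies the theory of weights to them.

In this paper we derive the comparison from reduction theory. Each nondegenerate
orbit, over $\F_q[[x]]$ or over $\F_q[x]$, has a \emph{type} $\la$, which is a
rational cocharacter of $G_d$. Vectors reduced of type $\la$ are described by
lower bounds on valuations in the first case and by upper bounds on degrees in
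the second. Their leading terms range over the same variety in both cases. The
two counts can therefore be compared term by term, without listing the types or
evaluating any term.

\subsection{Main results}

Let $N_{d,q,b}$ be the number of degree $d$ algebras over $\F_q[x]$ with
resolvent and with discriminant of degree $b$, each weighted by $1/\#\Aut$. Let
$\br\colon\cR_b\to\Sym^b(\A^1)$ be the complex moduli space of marked degree $d$
covers of $\A^1$ with resolvent, and let $\cF_b=\br^{-1}(0)$. These spaces are
defined in Section~\ref{s:R}. In \cite{Ch} they are called
$\cR^d_{M,(\mathbb P^1;\infty),b}$ and $\cF^d_{M,b}$.

\begin{theorem}\label{t:main}
For $d\in\{3,4,5\}$ there is a series $I_d(q,t)\in\Z[q][[t]]$ with nonnegative
coefficients and the following properties.
\begin{enumerate}[(a)]
\item Let $\cO$ be the ring of integers of a nonarchimedean local field whose
residue field $\F_q$ has characteristic $>d$. Give $V_d(\cO)$ measure $1$. For
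$\operatorname{Re}s\ge1$,
\[
\frac{q^{\dim G_d}}{\#G_d(\F_q)}\int_{V_d(\cO)}|\Delta_d(v)|^{s-1}\,dv
=I_d(q,q^{-s}).
\]
\item For every prime power $q$ coprime to $d!$,
\[
\sum_bN_{d,q,b}\,t^b=I_d(q^{-1},qt).
\]
\item For every field $k$ of characteristic $0$ there are isomorphisms
\[
\Ext^{a,b}_{\fB_d}(k,k)\cong H^{b-a}(\cR_b(\C),k)^\vee
\cong H^{b-a}(\cF_b(\C),k)^\vee,
\]
equivariant for the geometric action of $\bS_d$.
\item For this action,
\[
\sum_{a,b}\dim\Ext^{a,b}_{\fB_d}(k,k)^{\bS_d}\,q^at^b=I_d(q^{-2},qt).
\]
\end{enumerate}
\end{theorem}

Igusa \cite{Ig} evaluated the integral in (a) for $d=3,4$. In the present
normalization, which is that of \cite{Ch}, his results read
\[
I_3=\frac{1+t+t^2+t^3+t^4}{(1-t^2)(1-qt^6)},\qquad
I_4=\frac{f(q,t)}{(1-t)(1-t^2)(1-qt^6)(1-q^2t^8)(1-q^3t^{12})},
\]
where
\begin{align*}
f={}&1+t^2+t^3+t^4-2t^5+2qt^6+(q-1)t^7+qt^8-qt^9+(q-1)qt^{10}\\
&-2qt^{11}+2q^2t^{12}-q^2t^{13}-q^2t^{14}-q^2t^{15}-q^2t^{17}.
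\end{align*}
Substituting these into (b) and (d) gives the closed formulas in the main
theorems of \cite[\S1.1.2, \S1.1.3]{Ch}. This is our only use of Igusa's
computation, and by (a) we need it only over $\Q_p$ for large $p$.

The proof also yields the following. Put $\kappa_3=\frac13$,
$\kappa_4=\frac25$, and $\kappa_5=\frac5{12}$. All that matters about these
numbers is that they are less than $\frac12$.

\begin{theorem}\label{t:small}
Let $d\in\{3,4,5\}$.
\begin{enumerate}[(a)]
\item Every monomial $q^jt^b$ of $I_d$ with $b\ge1$ satisfies
$j\le\kappa_d(b-1)$.
\item $\cR_b$ is smooth of dimension $b$, the Hurwitz space of simply branched
covers is dense in it, and $\br$ is proper and small.
\end{enumerate}
\end{theorem}

For $d=5$, Theorems \ref{t:main}(a) and \ref{t:small}(a) prove both parts of
the conjecture in \cite[\S10.3.2]{Ch}.

\subsection{Relation to previous work}

For $d\le4$, Theorems \ref{t:main} and \ref{t:small}(b) are due to Chang, and
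we know of no other proof. We share three outside inputs with him: the
parametrizations of low degree algebras, Igusa's formulas, and the comparison
theorem of Kapranov--Schechtman. No result of \cite{Ch} is used.

The savings are as follows. Parts (a) and (b) of Theorem~\ref{t:main} need no
moduli space of covers. Parts (c) and (d) need only maps out of one fixed
complex orbicurve, and the decomposition by types supplies both their
boundedness and their invariant Betti numbers. Smallness comes from a linear
identity among the weights of $V_d$. Deligne's purity theorem is not used. We
thus bypass Chang's stacks over the moduli of nodal curves, and we do not
reprove his general theorems about those stacks.

Several ideas are borrowed. Our varieties $X_\la$ are Hessenberg varieties as
in \cite{DLP,GKM}, and the local decomposition is a form of the
Goresky--Kottwitz--MacPherson paving of generalized affine Springer fibers. For
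triple covers it appears in Deopurkar's work \cite{De2}. Sorting global covers
by splitting type is standard (see \cite{LVW,CL}). Chang considers this
approach in \cite[\S11.2]{Ch} and sets it aside because of the casework. We
avoid the casework by matching the two decompositions, on the model of
Bia\l ynicki-Birula's attracting and repelling cells \cite{BB}. The reduction
lemma combines the orthogonal bases of \cite{Ma,GI} with an elementary case of
Rousseau's tame descent (see \cite{Pr}). The diagonal argument in
Proposition~\ref{p:poly} goes back to Ellingsrud--Str\o mme \cite{ES}. Finally,
the use of a small map is Chang's, and our check of the valuative criterion is
the smooth case of the argument in \cite{De1,Ch}.

\subsection{Outline of the paper}

Section~\ref{s:nichols} states the theorem of Kapranov--Schechtman.
Section~\ref{s:pv} defines $I_d$ as a sum over cocharacters.
Section~\ref{s:red} proves the reduction lemma and parts (a) and (b) of
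Theorem~\ref{t:main}. Section~\ref{s:R} proves parts (c) and (d).

\section{Notation and conventions}

\begin{enumerate}[(1)]
\item We fix $d$ and usually omit it. We write $\Gamma=\bS_d$ and $N=d!$.
\item $\N=\{0,1,2,\dots\}$. For a real number $s$, put $s_+=\max(s,0)$.
\item Weights of a representation are always listed with multiplicity.
\item $k$ is a field of characteristic $0$. Complex spaces have their classical
topology and, unless otherwise indicated, cohomology with coefficients in $k$.
\item $j_{!*}\mathcal L$ is shifted so that it extends the local system
$\mathcal L$ placed in degree $0$.
\end{enumerate}

\section{Nichols algebras and Hurwitz spaces}\label{s:nichols}

Let $\tau\subset\Gamma$ be the set of transpositions. Then $\fB_d$ is the
Nichols algebra of $k\tau$ with braiding $g\otimes h\mapsto-h\otimes h^{-1}gh$.
The \emph{geometric action} of $\Gamma$ is induced by conjugation on $\tau$.

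Let $\pi\colon\Hur_b\to\Conf^b(\C)$ be the covering space given by the Hurwitz
action of the braid group on $\tau^b$. Its points are the simply branched,
possibly disconnected, degree $d$ covers of $\C$ with $b$ branch points,
together with a numbering of the sheets over the real numbers $x\gg0$. Let
$j\colon\Conf^b(\C)\to\Sym^b(\C)$ be the inclusion.

\begin{theorem}[{\cite[Corollary 3.3.5]{KS}}]\label{t:KS}
There is an isomorphism
\[
\Ext^{a,b}_{\fB_d}(k,k)\cong H^{b-a}(\Sym^b(\C),j_{!*}\pi_*k)^\vee.
\]
It is natural in the braided vector space, and hence $\Gamma$-equivariant.
\end{theorem}

\section{Prehomogeneous vector spaces and cocharacters}\label{s:pv}

\subsection{Algebras and resolvents}

The groups and representations, all defined over $\Z$, are
\begin{align*}
G_3&=\GL_2,&V_3&=\Sym^3\std_2\otimes\det\std_2^\vee,\\
G_4&=\{(g,g')\in\GL_3\times\GL_2:\det g=\det g'\},
&V_4&=\Sym^2\std_3\otimes\std_2^\vee,\\
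G_5&=\{(g,g')\in\GL_4\times\GL_5:(\det g)^2=\det g'\},
&V_5&=\std_4\otimes\det\std_4^\vee\otimes{\textstyle\bigwedge^2}\std_5.
\end{align*}
Let $\widetilde G$ be the ambient product of general linear groups. For $d>3$
we have $\widetilde G=G\rtimes\mathbb G_m$, where $\mathbb G_m$ is a diagonal
entry of $g'$. The discriminant satisfies $\Delta(gv)=\det_V(g)\Delta(v)$. Put
$V^{ss}=\{\Delta\ne0\}$. We use the following standard facts
\cite{WY,Bh3,Bh4,Wo,OD1,OD2,LVW}.

\begin{enumerate}[(P1)]
\item Let $v_0\in V^{ss}(\Z)$ represent the algebra $\Z^d$. Over $\Z[1/N]$ its
stabilizer is $\Gamma$, and the orbit map $G\to V^{ss}$ is a $\Gamma$-torsor.
Thus $[V^{ss}/G]=B\Gamma$.
\item For a principal ideal domain $A$, the action groupoid of $G(A)$ on $V(A)$
is the groupoid of degree $d$ algebras over $A$ with resolvent, and $\Delta$ is
the discriminant of the algebra. A maximal order in an \'etale algebra has
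exactly one resolvent, up to isomorphisms that are the identity on the order.
\end{enumerate}

By (P1), the map $\fg\to V$, $\xi\mapsto\xi v$, is an isomorphism for
$v\in V^{ss}(\C)$. Its determinant transforms under $G$ as $\Delta$ does, so it
is a nonzero constant times $\Delta(v)$.

\subsection{Rational cocharacters}

Let $T\subset G$ be the diagonal torus. The letter $w$ runs over the weights of
$V$, and $\alpha$ runs over the weights of $\fg$, including the zero weights.
For $d=3$ let $f_1,f_2$ be the weights of $\std_2$. For $d=4,5$ write the
weights of $V$ as $e_l+f_i+f_j$, where the $f_i$ are the weights of $\std_3$
and $\std_5$ respectively. We take $e_i-e_j$ and $f_i-f_j$ with $i<j$ as the
positive roots. Let $2\rho$ be their sum, and let $h$ be the highest weight of
$V$.

For $\la\in X_*(T)\otimes\Q$, put
\[
V_\la=\bigoplus_{w(\la)\in\N}V_w,\qquad U_\la=V_\la\cap V^{ss}.
\]
Let $P_\la\subset G$ consist of the elements whose matrix entries of weight
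$\alpha$ vanish unless $\alpha(\la)\in\N$. It is a smooth connected group that
preserves $V_\la$. Let $\Lambda$ be the set of dominant $\la$ with
$U_\la(\C)\ne\emptyset$. This condition holds as soon as $U_\la$ has a point
over some field. For $\la\in\Lambda$, the element $\exp(2\pi i\la)$ fixes a
point of $V^{ss}(\C)$. It is therefore conjugate into $\Gamma$, and $N\la$ is
integral. Define
\begin{align*}
b(\la)&=\sum_ww(\la),&
n_+(\la)&=\sum_w\up{w(\la)}-\sum_\alpha\up{\alpha(\la)},\\
n_0(\la)&=\dim V_\la-\dim P_\la,&
n_-(\la)&=b(\la)-n_+(\la)-n_0(\la),
\end{align*}
and let $\Lambda_b=\{\la\in\Lambda:b(\la)=b\}$.

\begin{lemma}\label{l:weights}
For $\la\in\Lambda$, the numbers $n_+,n_0,n_-$ lie in $\N$. If $b(\la)>0$, then
$n_0+n_-\le\kappa(b(\la)-1)$. Each set $\Lambda_b$ is finite.
\end{lemma}

\begin{proof}
Choose $u\in U_\la(\C)$. A nonzero term in the determinant of
$\xi\mapsto\xi u$ gives a bijection $\alpha\leftrightarrow w$ such that each
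$w-\alpha$ is a weight of $V_\la$. Evaluate all weights at $\la$, so that
$w-\alpha\in\N$. The lists $\alpha+1,\alpha+2,\dots,w$ have $b$ entries in
total, since $\sum\alpha=0$. Exactly $n_+$ of the entries are positive and
$n_0$ are zero, so $n_-$ are negative. This proves the first claim.

For a matched pair we have $\up w-w_+\ge\up\alpha-\alpha_+$. Indeed, the two
sides are equal if $\alpha>0$, and otherwise the right side is $0$. Hence, for
any numbers $m_w\in[0,1]$,
\[
b-n_+\le\sum w-\sum w_++\sum\alpha_+
=2\rho+\sum\min(w,0)\le2\rho+\sum m_ww.
\]
We now choose the $m_w$ so that, as an identity of rational characters,
\begin{equation}\label{e:cert}
2\rho+\sum m_ww=\kappa\Big(\sum w-h\Big).
\end{equation}
For $d=3$, take $m_w=1$ for $w=2f_2-f_1$ and $m_w=0$ otherwise. Both sides are
then $f_2$. For $d=4,5$, the nonzero values of $m_w$ at $w=e_l+f_i+f_j$ are as
follows.
\[
\renewcommand{\arraystretch}{1.25}
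\begin{array}{c|c|l|l}
d&l&ij\text{ with }m_w=1&ij\mapsto m_w\text{ otherwise}\\\hline
4&1&33&\\
 &2&22,23,33&12\mapsto\frac15,\quad13\mapsto\frac15\\\hline
5&1&&45\mapsto\frac9{12}\\
 &2&34,35,45&25\mapsto\frac2{12}\\
 &3&25,34,35,45&15\mapsto\frac9{12},\quad24\mapsto\frac5{12}\\
 &4&15,24,25,34,35,45&14\mapsto\frac6{12},\quad23\mapsto\frac8{12}
\end{array}
\]
In the coordinates $(e;f)$, both sides of \eqref{e:cert} equal
$\frac25(5,6;6,8,8)$ for $d=4$, and both equal
$\frac5{12}(9,10,10,10;15,15,16,16,16)$ for $d=5$.

We obtain $0\le n_0+n_-\le\kappa(b-h(\la))$. If $b>0$, then some weight
$w-\alpha$ takes a positive integer value, so $h(\la)\ge1$. This proves the
second claim. Finally, the numbers $w(\la)\in\frac1N\Z$ have sum $b$ and are at
most $h(\la)\le b$. They determine $\la$ because $T$ acts with finite kernel, so
$\Lambda_b$ is finite.
\end{proof}

\subsection{The polynomials $p_\la$}

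For $\la\in\Lambda$ define, over $\Z[1/N]$,
\[
\widetilde U_\la=\{g\in G:g^{-1}v_0\in V_\la\},\qquad
X_\la=\widetilde U_\la/P_\la\subset G/P_\la.
\]
Thus $\widetilde U_\la$ is a $\Gamma$-torsor over $U_\la$ and a $P_\la$-torsor
over $X_\la$. Put
\[
p_\la(q)=\sum_i\dim H^{2i}(X_\la(\C))^\Gamma\,q^i.
\]

\begin{proposition}\label{p:poly}
The space $H^*(X_\la(\C))^\Gamma$ vanishes in odd degrees, and
$p_\la(q)=q^{n_0}p_\la(q^{-1})$. For every prime power $q$ coprime to $N$,
\[
\#U_\la(\F_q)/\#P_\la(\F_q)=p_\la(q).
\]
\end{proposition}

\begin{proof}
We omit $\la$ from $U,\widetilde U,P,X$. The two torsors show that $X$ is smooth
of relative dimension $n_0$. To see that it is proper, adjoin a primitive $N$th
root of unity $\zeta$ and put $\sigma=(N\la)(\zeta)$. A point $gP$ of $G/P$
consists of the eigenspace decompositions of $g\sigma g^{-1}$ on the standard
representations, together with a flag of prescribed type in each eigenspace. On
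the closed subscheme $X$, the element $g\sigma g^{-1}$ fixes $v_0$ and so lies
in $\Gamma$. Hence $X$ is closed in a finite disjoint union of products of flag
varieties. Poincar\'e duality now gives the symmetry of $p_\la$.

Next work over $\F_p$ with $p\nmid N$, and use rational Chow groups. Let $Z$ be
the sum of the graphs of all $\gamma\in\Gamma$ in $X\times X$. This cycle is
$\Gamma^2$-invariant, so its pullback to $\widetilde U^2$ descends to a
$P^2$-invariant cycle on $U^2$. Since $U^2$ is open in a representation of
$P^2$, the map
\[
A_P^*(\mathrm{pt})\otimes A_P^*(\mathrm{pt})=A^*_{P^2}(\mathrm{pt})
\longrightarrow A^*_{P^2}(U^2)
\]
is surjective. (The equality holds because $A_P^*(\mathrm{pt})$ is the ring of
polynomials on $X_*(T)\otimes\Q$ invariant under the Weyl group of a Levi
factor; see \cite{EG}.) Pulling back to
$A^*_{P^2}(\widetilde U^2)=A^*(X^2)$ gives $[Z]=\sum c_i\times c_i'$ with
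$c_i,c_i'\in A^*(X)$.

As a correspondence, $Z$ acts on $H^*(X_{\overline\F_p},\Q_\ell)$ by
$\sum_\gamma\gamma$. The $\Gamma$-invariants therefore lie in the span of the
classes $c_i'$. So they vanish in odd degrees, and the Frobenius
$\mathrm{Fr}_q$ acts on them by $q^i$ in degree $2i$. By smooth proper base
change they have the same dimensions as over $\C$. Finally, Lang's theorem for
$P$ and the Lefschetz formula give
\[
\frac{\#U(\F_q)}{\#P(\F_q)}
=\frac1N\sum_\gamma\frac{\#\widetilde U^{\gamma\mathrm{Fr}_q}}{\#P(\F_q)}
=\frac1N\sum_\gamma\#X^{\gamma\mathrm{Fr}_q}=p_\la(q).\qedhere
\]
\end{proof}

\begin{definition}
We set
\[
I_d(q,t)=\sum_{\la\in\Lambda}q^{n_-(\la)}p_\la(q)\,t^{b(\la)}.
\]
\end{definition}

Since $\deg p_\la\le n_0$, Lemma~\ref{l:weights} proves
Theorem~\ref{t:small}(a). The symmetry of $p_\la$ and the relation
$b=n_++n_0+n_-$ give
\begin{equation}\label{e:dual}
I_d(q^{-1},qt)=\sum_{\la\in\Lambda}q^{n_+(\la)}p_\la(q)\,t^{b(\la)}.
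\end{equation}

\begin{example}
For $d=3$ and $b=6$, the types are $(3,0)$, $(\frac53,\frac43)$, and $(2,1)$.
The first two have $(n_+,n_0,n_-)=(6,0,0)$ and $p_\la=1$. The third has
$(n_+,n_0,n_-)=(5,1,0)$ and $X_\la=\mathbb P^1$. The coefficient of $t^6$ is
thus $3+q$ in $I_3$ and $3q^6+q^5$ in \eqref{e:dual}.
\end{example}

\section{Reduction over local rings and polynomial rings}\label{s:red}

Let $F$ be $\C$ or a finite field of characteristic $>d$. We treat two
situations together.
\begin{itemize}
\item \emph{Local}: $A$ is a complete discrete valuation ring with residue field
$F$, uniformizer $z$, and fraction field $K$.
\item \emph{Global}: $A=F[z]$ and $K=F((z^{-1}))$, so that $|z|>1$.
\end{itemize}
Let $\overline\cO$ be the valuation ring of an algebraic closure $\overline K$.
Fix compatible roots of $z$, so that $z^\la\in T(\overline K)$ is defined.

\begin{definition}
A vector $v\in V(K)$ is \emph{$\la$-reduced} if
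$z^{-\la}v\in V^{ss}(\overline\cO)$.
\end{definition}

Such a vector has $|\Delta(v)|=|z|^{b(\la)}$.

\subsection{Every orbit has a type}

\begin{lemma}\label{l:red}
\begin{enumerate}[(a)]
\item Each $G(A)$-orbit in $V^{ss}(K)$ contains a $\la$-reduced vector for
exactly one dominant $\la$, called its type.
\item Let $v$ be $\la$-reduced and let $g\in G(K)$. Then $gv$ is $\la$-reduced
if and only if $z^{-\la}gz^\la\in G(\overline\cO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit map is finite and $\overline\cO$ is integrally closed. So for
$g\in G(\overline K)$,
\begin{equation}\label{e:int}
gv_0\in V^{ss}(\overline\cO)\iff g\in G(\overline\cO).
\end{equation}
This gives (b).

For (a), write $v=gv_0$. By (P1), $g$ is defined over a Galois extension of
degree dividing $N$, which is tame. We may therefore take $g\in G(L)$ with
$L=K'(z^{1/r})$, where $r$ is invertible in $F$ and $K'/K$ is unramified and
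contains the $r$th roots of unity. On each standard representation $L^m$ of
$\widetilde G$, define $\|y\|=|g^{-1}y|$, where $|\cdot|$ is the maximum norm.
The other choices of $g$, among them its Galois conjugates, lie in $g\Gamma$.
So this norm depends only on $v$ and is Galois invariant.

\emph{The module $A^m$ has a basis that is orthogonal over $K$, and the multiset
of its norms is unique.} Filter $A$ and $A^m$ by their norms. Then
$\operatorname{gr}A$ is a polynomial ring in one variable, and
$\operatorname{gr}A^m$ is a torsion-free graded module whose degrees are
discrete and bounded on one side. Hence $\operatorname{gr}A^m$ is free. Lifts
of a homogeneous basis are orthogonal. They generate $A^m$ by successive
approximation, which converges in the local case and terminates in the global
case. Conversely, an orthogonal basis gives a homogeneous basis of
$\operatorname{gr}A^m$, whose degrees are determined by that module.

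\emph{Such a basis stays orthogonal over $L$.} Let $\theta$ run over an integral
basis of $K'/K$. The basis $\beta=\theta z^{i/r}$, $0\le i<r$, of $L/K$ has
trace dual $\beta^*=\theta^*z^{-i/r}/r$, so $|\beta||\beta^*|=1$. For $y\in L^m$
we have
\[
y=\sum_\beta\beta^*\operatorname{Tr}(\beta y),\qquad
\operatorname{Tr}(\beta y)\in K^m,\qquad
\|\beta^*\operatorname{Tr}(\beta y)\|\le\|y\|.
\]
Expanding each trace in the orthogonal basis shows that every component of $y$
has norm at most $\|y\|$, as required.

Rescale one basis vector by a unit of $A$ so that the change of basis lies in
$G(A)$. After moving $v$ in its orbit, we may then assume that the standard
bases are orthogonal, with norms $|z|^{-\la_i}$ for some $\la_i\in\frac1r\Z$.
This says that $z^{-\la}g\in\widetilde G(\overline\cO)$. The determinant
condition on $g$ now forces $\la\in X_*(T)\otimes\Q$, and $v$ is $\la$-reduced
by \eqref{e:int}. Reordering the bases makes $\la$ dominant.

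Conversely, suppose $g_1^{-1}v$ is $\la$-reduced with $g_1\in G(A)$. By
\eqref{e:int}, the columns of $g_1$ are orthogonal bases with norms
$|z|^{-\la_i}$. So the dominant $\la$ is unique.
\end{proof}

\subsection{Counting orbits of a given type}

For $s\in\Q$ let $A_s=\{f\in A:|f|\le|z|^s\}$. The \emph{leading coefficient} of
$f\in A_s$ is the residue of $z^{-s}f$. This additive map $A_s\to F$ is
surjective if $s\in\N$ and zero otherwise. Suppose that $F=\F_q$. In the global
case its kernel has $q^{\up s}$ elements. In the local case $A_s$ has measure
$q^{-\up s}$.

The $\la$-reduced vectors in $V(A)$ form the set
\[
S_\la=\Big\{v\in\bigoplus_wA_{w(\la)}:
\text{the leading term of $v$ lies in }U_\la(F)\Big\}.
\]
In particular, the type of an integral orbit belongs to $\Lambda$. By
Lemma~\ref{l:red}(b), the elements of $G(A)$ that keep a given vector of
$S_\la$ inside $S_\la$ form the group
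\[
G_\la=\{g\in G(A):\text{each entry of weight $\alpha$ lies in }A_{\alpha(\la)}\}.
\]
Consider a matrix with entries in the $A_{\alpha(\la)}$. Its determinant lies
in $A_0$ and reduces to the determinant of its leading term. So the matrix is
invertible over $A$ exactly when its leading term is invertible. It follows that
taking leading terms gives a surjection $G_\la\to P_\la(F)$. We may compute
sizes and indices entry by entry in $\widetilde G$, since the extra factor
$\mathbb G_m$ cancels.

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
In the global case, the weighted number of orbits of type $\la$ in $V(A)$ is
\[
\frac{\#S_\la}{\#G_\la}
=\frac{q^{\sum\up{w(\la)}}\,\#U_\la(\F_q)}
{q^{\sum\up{\alpha(\la)}}\,\#P_\la(\F_q)}=q^{n_+}p_\la(q).
\]
These orbits have $\deg\Delta=b(\la)$. Now apply (P2) and \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
In the local case put $c=q^{-\dim G}\#G(\F_q)$. The vectors of type $\la$ in
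$V(A)$ form a disjoint union of $[G(A):G_\la]$ translates of $S_\la$. We have
\[
\operatorname{vol}S_\la
=\frac{\#U_\la(\F_q)}{q^{\dim V_\la+\sum\up{w(\la)}}},\qquad
[G(A):G_\la]=c\,\frac{q^{\dim P_\la+\sum\up{\alpha(\la)}}}{\#P_\la(\F_q)}.
\]
Therefore
\begin{equation}\label{e:vol}
\operatorname{vol}\{v\in V(A):|\Delta(v)|=q^{-b}\}
=c\sum_{\la\in\Lambda_b}q^{-n_+-n_0}p_\la(q).
\end{equation}
Multiply by $c^{-1}q^{b-bs}$ and sum over $b$.
\end{proof}

\section{Marked covers of $\A^1$ with resolvents}\label{s:R}

From now on we work over $\C$, and we use Section~\ref{s:red} with $A=\C[x]$.
Let $\cP$ be $\mathbb P^1$ with an $N$th root adjoined at infinity. Near
infinity it is $[\Spec\C[u]/\mu_N]$ with $x=u^{-N}$, and $u=0$ defines a point
$\infty\colon\Spec\C\to\cP$.

\begin{definition}
$\cR$ is the stack of maps $f\colon\cP\to[V/G]$ equipped with an isomorphism
$f(\infty)\cong v_0$, called the \emph{marking}.
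\end{definition}

The group $\Gamma$ acts by changing the marking. A map $f$ is a $G$-bundle $E$
with a section $s$ of $E\times^GV$. The divisor of $\Delta(s)$ misses $\infty$.
On the open and closed locus $\cR_b$ where its degree is $b$, it defines
$\br\colon\cR_b\to\Sym^b(\A^1)$. Away from this divisor, $f$ is just a
$\Gamma$-torsor.

The order $r$ of the monodromy at infinity is locally constant, and $f$ factors
uniquely through a representable map from the $r$th root stack. So $\cR_b$ is
the moduli problem denoted $\cR^d_{M,(\mathbb P^1;\infty),b}$ in \cite{Ch}.

Maps from a proper stack over $\C$ to a finite type stack with affine diagonal
form a quasi-separated algebraic stack, locally of finite type
\cite[Theorem 1.2]{HR}. Hence $\cR_b$ and $\Hom(\cP,BG)$ are such stacks. An
automorphism of a marked map is an automorphism of a $\Gamma$-torsor on a
connected dense open substack, and it is trivial at $\infty$. It is therefore
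trivial, and $\cR_b$ is an algebraic space.

\subsection{$\cR_b$ is smooth and stratified by types}

\begin{proposition}\label{p:strata}
$\cR_b$ is smooth of dimension $b$ and of finite type. It is the disjoint union
of smooth, locally closed, $\Gamma$-stable subspaces $\cR_\la$ for
$\la\in\Lambda_b$, which can be ordered so that every initial union is open.
The stratum $\cR_\la$ has codimension $n_-(\la)$, and
$H^*(\cR_\la)\cong H^*(X_\la)$ equivariantly.
\end{proposition}

\begin{proof}
Since $\Gamma$-torsors deform uniquely, deforming a marked map is the same as
deforming its restriction to $\A^1$. There the bundle and its deformations are
trivial, and the map is a vector $v\in V[x]$. Deformations are thus
unobstructed, with tangent space $V[x]/\fg[x]v$. The dimension of this space is
the degree of the determinant of $\xi\mapsto\xi v$, which is $\deg\Delta(v)=b$.

Let $E_\la$ be the bundle induced from the $T$-bundle $\cO(\la\cdot\infty)$ on
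$\cP$. Sections of $\cO(s\cdot\infty)$ are the elements of $A_s$, and evaluation
at $\infty$ takes the leading coefficient. So $\Aut E_\la=G_\la$, and the marked
maps with bundle $E_\la$ form the variety
$\widetilde S_\la=S_\la\times_{U_\la}\widetilde U_\la$. A $\Gamma$-torsor has at
most one extension across $\infty$. By Lemma~\ref{l:red}, the bundle underlying
a point of $\cR_b(\C)$ is therefore $E_\la$ for exactly one $\la\in\Lambda_b$.
Finitely many varieties $\widetilde S_\la$ thus cover $\cR_b$, so it is of
finite type.

The isomorphism class of $E_\la$ is a locally closed substack $BG_\la$ of
$\Hom(\cP,BG)$, and specialization partially orders these substacks. The
preimage of $BG_\la$ is $\cR_\la=[\widetilde S_\la/G_\la]$, which is smooth of
dimension $n_++n_0$. The map $\widetilde S_\la\to\widetilde U_\la$ is a bundle
of affine spaces, and $G_\la\to P_\la$ has unipotent kernel. Hence
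$\cR_\la\to\widetilde U_\la/P_\la=X_\la$ is an isomorphism on cohomology.
\end{proof}

\subsection{$\br$ is proper}

\begin{proposition}\label{p:proper}
The map $\br$ is proper. Over $\Conf^b(\C)$ it is $\Gamma$-equivariantly
isomorphic to the covering $\pi\colon\Hur_b\to\Conf^b(\C)$.
\end{proposition}

\begin{proof}
We check the valuative criterion. Let $B$ be a discrete valuation ring over
$\C$ and let $D\subset\A^1_B$ be a $B$-point of $\Sym^b(\A^1)$. Suppose we are
given a marked map on the generic fiber of $\cP_B$ whose branch divisor is the
generic fiber of $D$.

Adjoin to $B$ an $N$th root of a uniformizer. By Abhyankar's lemma, the
$\Gamma$-torsor is now unramified at the generic point of the special fiber. By
Zariski--Nagata purity it extends to $\cP_B-D$. The marking, being a section of
a finite \'etale $B$-scheme, extends as well. The map is now defined outside
finitely many closed points of the regular two-dimensional scheme $\A^1_B$.
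Vector bundles extend across such points, because reflexive sheaves there are
locally free. Their sections and isomorphisms extend by normality. This applies
to the vector bundles and the determinant isomorphism that make up $E$, and to
$s$. So the map extends. Each extension step is unique by normality, which
proves separatedness too.

An algebra over $\C[x]$ has squarefree discriminant exactly when it is the ring
of a smooth simply branched cover. By (P2) it then has a unique resolvent.
Transporting the marking along the ray $u>0$ therefore gives a continuous
equivariant bijection $\br^{-1}(\Conf^b(\C))\to\Hur_b$. This bijection is
proper, so it is a homeomorphism.
\end{proof}

\subsection{$\br$ is small}

\begin{proof}[Proof of Theorem~\ref{t:small}(b)]
For $e\ge1$ let $C_e\subset V(\C[x]/x^{e+1})$ be the locus where $\Delta$ has
order exactly $e$. It is defined over $\Z$. In each characteristic $>d$,
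formula \eqref{e:vol} says that its proportion of $\F_q$-points is
$O(q^{-\min n_+})$, the minimum being over $\Lambda_e$. By Lang--Weil, its
codimension is at least $\min n_+$ in all these characteristics, and hence over
$\C$. Lemma~\ref{l:weights} now gives
\[
\operatorname{codim}C_e\ge e-\kappa(e-1).
\]

Let $D=\sum b_i[x_i]$ with distinct points $x_i$ and all $b_i\ge1$. The divisors
with these multiplicities form a stratum of codimension $m=\sum(b_i-1)$ in
$\Sym^b(\A^1)$. Put $J=\C[x]/\prod(x-x_i)^{b_i+1}$. The restriction map
$\cR_b\to[V(J)/G(J)]$ is smooth, by the description of deformations in
Proposition~\ref{p:strata} and the surjectivity of $V[x]\to V(J)$. As a set,
$\br^{-1}(D)$ is the preimage of $\prod C_{b_i}$. So
\begin{equation}\label{e:fiber}
\dim\br^{-1}(D)\le b-\sum\big(b_i-\kappa(b_i-1)\big)=\kappa m.
\end{equation}
Since $\kappa<\frac12$, the map $\br$ is small. The preimage of a stratum with
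$m>0$ has dimension at most $b-m+\kappa m<b$, so $\Hur_b$ is dense.
\end{proof}

\subsection{The cohomology of $\fB_d$}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
Since $\cR_b$ is smooth and $\br$ is proper, $R\br_*k[b]$ is Verdier self-dual.
By \eqref{e:fiber}, the stalks of $R\br_*k$ along a stratum of codimension $m>0$
vanish in degrees $\ge m$. Over $\Conf^b(\C)$ this complex is $\pi_*k$. These
properties characterize the intermediate extension, so
\[
R\br_*k\cong j_{!*}\pi_*k
\]
equivariantly. Theorem~\ref{t:KS} now gives the first isomorphism.

The local system $\pi_*k$ is equivariant for scaling by the contractible group
$\mathbb R_{>0}$, and hence so is its intermediate extension. Scaling contracts
$\Sym^b(\C)\cong\C^b$ to $0$ and is topologically conjugate to scalar
multiplication. The cohomology of such an equivariant complex equals its stalk
at $0$ \cite[Proposition 3.7.5]{KaS}. By proper base change this stalk is
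$H^*(\cF_b)$, which gives the second isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(d)]
Attach the strata of Proposition~\ref{p:strata} one at a time, and take
$\Gamma$-invariants in the Gysin sequences. By Proposition~\ref{p:poly}, the
invariant cohomology of every stratum lies in even degrees. The sequences
therefore break into short exact ones. Thus $H^*(\cR_b)^\Gamma$ lies in even
degrees, and
\[
\sum_{i,b}\dim H^{2i}(\cR_b)^\Gamma\,q^it^b
=\sum_{\la\in\Lambda}q^{n_-(\la)}p_\la(q)\,t^{b(\la)}=I_d(q,t).
\]
By (c), $H^{2i}(\cR_b)$ is dual to $\Ext^{b-2i,b}_{\fB_d}(k,k)$. Replacing each
$q^it^b$ by $q^{b-2i}t^b$ turns $I_d(q,t)$ into $I_d(q^{-2},qt)$.
\end{proof}

\end{document}
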